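\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}{\Large Entire and exterior Liouville theorems\\[2mm] for all concave elliptic equations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We consider an arbitrary smooth concave elliptic equation $F(D^2u)=0$, with no uniform ellipticity, symmetry or algebraic structure. We prove that an entire viscosity solution is a quadratic polynomial, and that an exterior solution in dimension $n\ge3$ is asymptotic to one, if and only if near infinity it is $O(|x|^2)$ and lies above a quadratic $\mathcal C$-subsolution. The same condition at a point characterizes the points where a solution is smooth. For Hessian quotient equations and $p$-Monge-Amp\`ere equations, the upper bound at infinity follows from the lower bound. Examples show that in general neither bound can be omitted.

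\smallskip\noindent{\bf Keywords:} concave elliptic equations; Hessian quotient equations; Liouville theorem; exterior domains; asymptotic behavior

\smallskip\noindent{\bf 2020 MSC.} 35J60, 35B53, 35B40, 35D40}

\section{Introduction}

This paper concerns the behavior at infinity of solutions of
\begin{equation}\label{eq}
D^2u\in\partial\K\quad\mbox{in }\R^n\setminus\overline\Omega,
\end{equation}
where $n\ge2$ and $\Omega$ is a bounded open set, possibly empty. Here $\K$ is a closed convex proper subset, with nonempty interior, of the space $S(n)$ of real symmetric matrices. Our only standing assumption is that
\begin{center}
$\partial\K$ is smooth and its inner normal is everywhere positive definite.
\end{center}
If $F$ is smooth and concave, $DF>0$, and $\K=\{F\ge0\}$ is closed in $S(n)$, then \eqref{eq} is the equation $F(D^2u)=0$. The ellipticity may degenerate at any rate as $|D^2u|\to\infty$.

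Many familiar equations have this form. Write $S_j(M)=\sigma_j(\lambda(M))$ for the elementary symmetric functions of the eigenvalues, with $S_0=1$, and let $\Gamma_k=\{S_1,\dots,S_k>0\}$. The set $\K=\{M\in\Gamma_k:S_k\ge S_l\}$ gives the Hessian quotient equation
\begin{equation}\label{hq}
\frac{S_k(D^2u)}{S_l(D^2u)}=1,\qquad 0\le l<k\le n,
\end{equation}
see \cite{CNS,T}. Another example is the $p$-Monge-Amp\`ere equation
\begin{equation}\label{pma}
\prod_{i_1<\dots<i_p}(\lambda_{i_1}+\dots+\lambda_{i_p})=1,
\end{equation}
posed in the cone $\mathcal P_p$ where all the factors are nonnegative. The complex and quaternionic versions of \eqref{hq} and \eqref{pma}, among them the $J$-equation, are included too.

By the theorem of J\"orgens \cite{J}, Calabi \cite{C} and Pogorelov \cite{P}, convex entire solutions of $\det D^2u=1$ are quadratic. Caffarelli and Li \cite{CL} built an exterior theory with two parts. For $n\ge3$, they showed that every convex exterior solution equals a quadratic polynomial up to $O(|x|^{2-n})$, and they solved the exterior Dirichlet problem with this behavior prescribed. The existence part has been carried over to $k$-Hessian equations by Bao, Li and Li \cite{BLL}, and to Hessian quotient equations by Li and Li \cite{LL} and by Dai, Bao and Wang \cite{DBW}. In these works the quadratic behavior is imposed. The other part of the theory asks which solutions must have it.

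This question has been studied one equation at a time, mostly for entire solutions. For $S_k(D^2u)=1$, rigidity was proved under the bound $u\ge c|x|^2-C$ by Bao, Chen, Guan and Ji \cite{BCGJ} for convex solutions, and by Li, Ren and Wang \cite{LRW} for $(k+1)$-convex solutions. Wang and Bao \cite{WB} treated admissible solutions with two-sided quadratic growth, and recently Hu and Jiao \cite{HJ} required only a lower bound. For the complex Monge-Amp\`ere equation, rigidity under two-sided quadratic growth was a conjecture of Sz\'ekelyhidi. It was recently proved by Chu and Liu (see the account in \cite{HS}) and by Hu and Sheng \cite{HS}, who need only a lower bound. Dong \cite{D} obtained a Liouville theorem for \eqref{pma} with $p=2$, $n=3$, and raised the case of general $p$ and $n$. For some equations convexity or semiconvexity can replace growth \cite{CHS,QYZZ,ZZ}, and for \eqref{hq} with $k-l\le2$ there are interior Hessian estimates \cite{QY}. For general concave equations, Li, Li and Yuan \cite{LLY} proved quadratic asymptotics assuming uniform ellipticity and a bounded Hessian.

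We show that no special structure is needed. There is a single necessary and sufficient growth condition, valid for every equation \eqref{eq}. To state it we need two definitions.

\begin{definition}
An upper semicontinuous function $u$ is a viscosity subsolution if $D^2\phi(x)\in\K$ whenever $\phi\in C^2$ and $u-\phi$ has a local maximum at $x$. A lower semicontinuous function $u$ is a viscosity supersolution if $D^2\phi(x)\notin\inte\K$ whenever $u-\phi$ has a local minimum at $x$. A viscosity solution is a continuous function with both properties.
\end{definition}

\begin{definition}
A matrix $A\in S(n)$ is a $\mathcal C$-subsolution if for every unit vector $e$ there is $t>0$ with $A+t\,e\otimes e\in\inte\K$.
\end{definition}

The second notion is due to Sz\'ekelyhidi \cite{Sz}, following Guan \cite{G}. The $\mathcal C$-subsolutions form an open set (see Lemma \ref{lem-a}), and this set contains $\K$. Our main result is as follows.

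\begin{theorem}\label{thm1}
Let $u$ be a viscosity solution of \eqref{eq}. Suppose that, for some $\mathcal C$-subsolution $A$ and some constant $C$,
\begin{equation}\label{growth}
\tfrac12x^TAx\le u(x)\le C|x|^2\quad\mbox{for all large }|x|.
\end{equation}

{\rm(i)} If $\Omega=\emptyset$, then $u$ is a quadratic polynomial.

{\rm(ii)} If $n\ge3$, then $u$ is smooth outside a ball, and there is a quadratic polynomial $Q$ with $D^2Q\in\partial\K$ such that
\[
|D^j(u-Q)(x)|=O(|x|^{2-n-j})\quad\mbox{as }|x|\to\infty,\qquad j=0,1,2,\dots
\]
Conversely, each of these conclusions implies \eqref{growth} for some $A$ and $C$.
\end{theorem}

\begin{remark}
For the real, complex and quaternionic $k$-Hessian and $p$-Monge-Amp\`ere equations, $\tau I$ is a $\mathcal C$-subsolution for every $\tau>0$. So the statement conjectured by Sz\'ekelyhidi holds for all of them, also in exterior domains. No convexity, gradient bound or regularity of $u$ is assumed.
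\end{remark}

The proof is scale invariant, and at small scales it gives a regularity criterion.

\begin{theorem}\label{thm2}
Let $u$ be a viscosity solution of $D^2u\in\partial\K$ near the origin. Then $u$ is smooth near the origin if and only if there are an affine function $\ell$, a $\mathcal C$-subsolution $A$ and a constant $C$ such that $\frac12x^TAx\le u-\ell\le C|x|^2$ for all small $|x|$.
\end{theorem}

For equations posed in the cones above, a one-sided bound is enough.

\begin{theorem}\label{thm3}
Let $\Gamma=\overline{\Gamma_k}$ with $2\le k\le n$, or $\Gamma=\mathcal P_p$ with $1\le p\le n-1$. Suppose that $\K+\Gamma\subset\K\subset\Gamma$. Then the lower bound in \eqref{growth} implies the upper bound, so Theorem \ref{thm1} holds under the lower bound alone.
\end{theorem}

\begin{corollary}\label{cor}
Conclusions {\rm(i)} and {\rm(ii)} of Theorem \ref{thm1} hold for every viscosity solution of \eqref{hq}, $k\ge2$, in $\R^n\setminus\overline\Omega$ such that
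\begin{equation}\label{thr}
\liminf_{|x|\to\infty}\frac{2u(x)}{|x|^2}>\left(\frac{lC_n^l}{kC_n^k}\right)^{\frac1{k-l}},\qquad C_n^j=\binom nj.
\end{equation}
They also hold for every viscosity solution of \eqref{pma}, $p\le n-1$, such that $\liminf_{|x|\to\infty}u/|x|^2>0$.
\end{corollary}

\begin{remark}
The constant in \eqref{thr} is the lower bound for $u'(r)/r$ found for radial solutions in \cite[Theorem 1.1]{DBW}. We do not claim that it is optimal for \eqref{hq}. Corollary \ref{cor} says that, in the class \eqref{thr}, prescribing quadratic asymptotics in the exterior Dirichlet problem loses no solutions. Its case $l=0$, $\Omega=\emptyset$ is due to Hu and Jiao \cite{HJ}.
\end{remark}

The last theorem shows that the hypotheses of Theorem \ref{thm1} are needed. Write $z=(x,y)\in\R^m\times\R^m$ and consider
\begin{equation}\label{prod}
\Delta_xu\,\Delta_yu=1,\qquad\Delta_xu>0.
\end{equation}
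This equation has the form \eqref{eq}, and $\tau I$ is a $\mathcal C$-subsolution for all $\tau>0$.

\begin{theorem}\label{thm4}
{\rm(i)} For $m\ge2$, equation \eqref{prod} has a smooth nonquadratic entire solution with $0<u\le C(1+|z|^2)$.

{\rm(ii)} For $m\ge4$, equation \eqref{prod} has an entire viscosity solution with $u\ge|z|^2/(2m)$ which grows exponentially along a ray.

{\rm(iii)} For large $m$, the concave equation $\sum_{i=1}^{2m}\lambda_i^{-4}=m$, $D^2u>0$, has a convex nonquadratic entire viscosity solution with $|z|^2/2\le u\le|z|^2$.
\end{theorem}

\begin{remark}
By (i), $A$ cannot be merely a limit of $\mathcal C$-subsolutions. By (ii), the one-sided theorems of \cite{HJ,HS} do not extend to all concave equations. By (iii), a positive definite $A$ is not enough, even for convex solutions of an equation in the eigenvalues. Concavity is needed as well, by the example of Nadirashvili and Vl\u adu\c t \cite{NV}.
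\end{remark}

The difficulty in Theorem \ref{thm1} is that a general equation offers neither a gradient estimate nor a Jacobi inequality. We work instead with the gap between $u$ and its chords, a three-point function as in Korevaar \cite{K}. It satisfies an exact identity (Lemma \ref{lem-id}), which allows one end of the chord to be reflected, as in the method of Ishii and Lions \cite{IL}. The reflection gains a term proportional to the smallest eigenvalue of the linearized operator. When that eigenvalue is small, the $\mathcal C$-subsolution supplies the gain. Iteration gives semiconcavity up to an error $o(|x|^2)$. An estimate with a similar vanishing error, for Green averages in the complex Monge-Amp\`ere equation, appears in \cite{HS}. As in Y.~Wang \cite{W}, we return from the blow-down to $u$ by Savin's theorem.

Section 2 contains the semiconcavity estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3, Theorem \ref{thm3} and Corollary \ref{cor} in Section 4, and Theorem \ref{thm4} in Section 5. The Appendix collects the standard results that we use.

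\section{Three-point functions and the semiconcavity estimate}

Since $\K$ is the intersection of its supporting half-spaces, we have $M+N\in\K$ whenever $M\in\K$ and $N\ge0$.

\begin{lemma}\label{lem-a}
Let $A$ be a $\mathcal C$-subsolution. There are $\theta>0$ and $T>n$ such that
\begin{equation}\label{unif}
A-5\theta I+\theta T\,e\otimes e\in\K\quad\mbox{for all unit vectors }e.
\end{equation}
Moreover, for each $M\notin\inte\K$ there is a matrix $a\ge0$, with $\tr a=1$ and smallest eigenvalue $\lambda_a$, such that
\begin{equation}\label{sep}
\tr(aN)\ge\tr(aM)\ \mbox{ for all }N\in\K,\qquad \theta^{-1}\tr\big(a(M-A)\big)\le T\lambda_a-5.
\end{equation}
\end{lemma}

\begin{proof}
The open sets $\{e:A-j^{-1}I+j\,e\otimes e\in\inte\K\}$ increase with $j$ and cover the unit sphere. Compactness gives \eqref{unif}. Separating $M$ from $\inte\K$ gives $a\ne0$ with the first property in \eqref{sep}. This property forces $a\ge0$, and we normalize $\tr a=1$. For the second property, let $N$ be the matrix in \eqref{unif} with $ae=\lambda_ae$.
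\end{proof}

In the rest of this section $u$ is a viscosity solution satisfying \eqref{growth}. Put
\begin{equation}\label{Phi}
\Phi(x)=\theta^{-1}\big(u(x)-\tfrac12x^TAx\big)+|x|^2.
\end{equation}
There is a constant $C_0$ with $|x|^2\le\Phi\le C_0|x|^2$ for large $|x|$. For a unit vector $e$ and $s,t\ge0$ define
\[
W(x,s,t)=\frac{s\,u(x+te)+t\,u(x-se)}{s+t}-u(x),\qquad W(x,0,0)=0.
\]
This function is continuous, vanishes when $st=0$, and is unchanged under $(e,s,t)\mapsto(-e,t,s)$. For the function $|x|^2$ in place of $u$, it equals $st$. Write $h=s+t$ and $\partial_e=e\cdot D_x$. For $s,t>0$ let
\[
\E=\partial_t^2-\partial_t\partial_e+\frac1h\,\partial_t-\frac{s}{th}\,\partial_s.
\]

\begin{lemma}\label{lem-id}
Let $v_1,v_2,v_3$ have second order Taylor expansions at $x+te$, $x-se$ and $x$, respectively. Then $U=h^{-1}\big(sv_1(x+te)+tv_2(x-se)\big)-v_3(x)$ satisfies $\E U=0$ at $(x,s,t)$. Moreover,
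\[
\E(st)=0,\qquad\E\Big(\frac{st}h\Big)=-\frac s{h^2},\qquad\E(\zeta(s))\le0\ \mbox{ if }\zeta'\ge0.
\]
\end{lemma}

\begin{proof}
We may replace each $v_i$ by its Taylor polynomial. Let $Y=v_1(x+te)$ and $Z=v_2(x-se)$, and let a prime denote $\partial_e$. Then
\[
U_t=\frac{sY'}h-\frac{s(Y-Z)}{h^2},\qquad U_s=-\frac{tZ'}h+\frac{t(Y-Z)}{h^2}.
\]
The operator $\partial_t-\partial_e$ annihilates $Y$ and $Y'$, and it sends $Z$ to $-Z'$. Hence
\[
(\partial_t-\partial_e)U_t=-\frac{s(Y'+Z')}{h^2}+\frac{2s(Y-Z)}{h^3}=-\frac{U_t}h+\frac{sU_s}{th}.
\]
The other three statements follow by direct differentiation.
\end{proof}

For $K\ge0$ and $\ve>0$, we call the pair $(K,\ve)$ \emph{good} if, for all $x$ outside some ball,
\begin{equation}\label{good}
W(x,s,t)\le Kst+\ve\Phi(x)\quad\mbox{whenever }|e|=1,\ 0\le s,t\le|x|/2.
\end{equation}

\begin{lemma}\label{lem-it}
There are $q\in(0,1)$ and $C_1>0$, depending only on $C_0$ and $T$, such that if $(K,\ve)$ is good, then so is $(K+C_1\ve,q\ve)$.
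\end{lemma}

\begin{proof}
Put $V=W-Kst$. Fix $e$ and a point $x_0$ with $R=|x_0|$ large.

\emph{Step 1: the range $s,t\le R/4$.} On the compact set
\[
\mathcal D=\{(x,s,t):|x-x_0|\le R/4,\ 0\le s,t\le3R/8\}
\]
we have $s,t\le|x|/2$. Thus $V\le\ve\Phi$ and $\Phi\le2C_0R^2$ on $\mathcal D$. Let
\[
q_0=\frac{32C_0}{32C_0+1},\qquad b=\max\{16C_0,T\}.
\]
Choose a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,R/4]$ and $\zeta(3R/8)=2C_0R^2$. Define
\[
\Theta=q_0\big(\Phi(x)+|x-x_0|^2\big)+bR\,\frac{st}h+\zeta(s)+\zeta(t).
\]
We claim that $\Psi=V-\ve\Theta\le0$ on $\mathcal D$.

By the choice of $q_0$, $b$ and $\zeta$, we have $\Theta\ge\Phi$ in each of the cases
\[
|x-x_0|=R/4,\qquad\min\{s,t\}\ge R/4,\qquad\max\{s,t\}=3R/8.
\]
So $\Psi\le0$ in these cases, and also when $st=0$. Denote the union of these four closed subsets of $\mathcal D$ by $\mathcal D_0$.

Suppose that $\max_{\mathcal D}\Psi>0$. Let $u^+$ and $u^-$ be the sup- and inf-convolutions of $u$ on the annulus $R/4\le|x|\le2R$, see Lemma \ref{A1}(a). Form $\tilde V$, $\tilde\Theta$ and $\tilde\Psi$ by using $u^+$ at the points $x+te$ and $x-se$, and $u^-$ at the point $x$, including in $\Phi$. For a small convolution parameter, $\tilde\Psi$ is uniformly close to $\Psi$. It therefore attains its maximum at a point $\bar z=(\bar x,\bar s,\bar t)\notin\mathcal D_0$, which is interior to $\mathcal D$. By the symmetry $(e,s,t)\mapsto(-e,t,s)$ we may assume $\bar t\le\bar s$. Then $\bar t<R/4$, and near $\bar z$ we have
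\[
\zeta(t)=0,\qquad Rs/h^2\ge1/2.
\]

The coefficients of $u^+$ in $\tilde\Psi$ are smooth and positive near $\bar z$, and the coefficient of $u^-$ is a negative constant. Hence $\tilde\Psi$ is semiconvex near $\bar z$. For almost every $(x,s,t)$, the functions $u^\pm$ have second order Taylor expansions at the three points involved. By Lemma \ref{A1}(b), there are such points $z_j\to\bar z$ with $D\tilde\Psi(z_j)\to0$ and $D^2\tilde\Psi(z_j)\le j^{-1}I$. At $z_j=(x,s,t)$,
\[
D^2u^+(x+te)\in\K,\qquad D^2u^+(x-se)\in\K,\qquad M:=D^2u^-(x)\notin\inte\K.
\]
Let $a$ be given by Lemma \ref{lem-a} for this $M$, and set
\[
\mathcal L_j=\tr(aD_x^2)+4\lambda_a\E.
\]
The second order part of $\mathcal L_j$ is
\[
\tr\big((a-\lambda_a\,e\otimes e)D_x^2\big)+\lambda_a(\partial_e-2\partial_t)^2,
\]
which is positive semidefinite. All coefficients of $\mathcal L_j$ are bounded uniformly in $j$, because $\bar t>0$. Therefore $\limsup_j\mathcal L_j\tilde\Psi(z_j)\le0$.

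On the other hand, \eqref{sep} and Lemma \ref{lem-id} give, at $z_j$,
\[
\mathcal L_j\tilde V\ge0,\qquad
\mathcal L_j\tilde\Theta\le q_0(T\lambda_a-1)-2b\lambda_a\le-q_0.
\]
So $\mathcal L_j\tilde\Psi(z_j)\ge\ve q_0$ for all large $j$. This contradiction proves the claim.

Now take $x=x_0$ and $q=(1+q_0)/2$. We have $R^2\le\Phi(x_0)$ and
\[
bR\,\frac{st}h\le\frac b2R\sqrt{st}\le\frac{1-q_0}2R^2+C_2st,\qquad C_2=\frac{b^2}{8(1-q_0)}.
\]
The claim thus yields
\begin{equation}\label{step1}
V(x_0,s,t)\le q\ve\Phi(x_0)+C_2\ve st\quad\mbox{for }0\le s,t\le R/4.
\end{equation}

\emph{Step 2: the full range.} By symmetry it remains to treat $s\le t$ and $R/4<t\le R/2$. If $s>R/4$, then $V(x_0,s,t)\le\ve C_0R^2\le16C_0\ve st$. If $s\le R/4$, we use the identity
\[
V(x_0,s,t)=\Big(1+\frac sh\Big)V\Big(x_0,s,\frac t2\Big)+\frac{2s}h\,V\Big(x_0+\frac t2e,\frac t2,\frac t2\Big),
\]
which follows by expanding both sides. Estimate the first term by \eqref{step1} and the second by \eqref{good}. Since $sR^2/h\le16st$, we obtain
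\[
V(x_0,s,t)\le q\ve\Phi(x_0)+C_2\ve st+5C_0\ve\frac{sR^2}h\le q\ve\Phi(x_0)+(C_2+80C_0)\ve st.
\]
The lemma holds with $C_1=C_2+80C_0$.
\end{proof}

\begin{prop}\label{prop}
There is $K_*$ such that $(K_*,\ve)$ is good for every $\ve>0$.
\end{prop}

\begin{proof}
Since $u=O(|x|^2)$ and $\Phi\ge|x|^2$, the pair $(0,\ve_0)$ is good for some $\ve_0$. Apply Lemma \ref{lem-it} repeatedly and take $K_*=C_1\ve_0/(1-q)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $u$ satisfy \eqref{eq} and \eqref{growth}, and put $u_R(x)=R^{-2}u(Rx)$.

\begin{lemma}\label{lem-bd}
Every sequence $R_j\to\infty$ has a subsequence along which $u_{R_j}$ converges locally uniformly in $\R^n\setminus\{0\}$ to $\frac12x^TM_\infty x$, for some $M_\infty\in\partial\K$.
\end{lemma}

\begin{proof}
Let $W_R$ be the three-point function of $u_R$. By Proposition \ref{prop},
\begin{equation}\label{WR}
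W_R(x,s,t)\le K_*st+o(1)\quad\mbox{as }R\to\infty,
\end{equation}
uniformly for $x$ in compact subsets of $\R^n\setminus\{0\}$, $|e|=1$ and $s,t\le|x|/2$. The functions $u_R$ are locally uniformly bounded. Taking $t=|x|/2$, we get
\[
u_R(x-se)-u_R(x)=W_R-\frac sh\big(u_R(x+te)-u_R(x-se)\big)\le Cs+o(1).
\]
So the sequence $u_{R_j}$ is locally equicontinuous. A subsequence converges locally uniformly to a viscosity solution $v$ in $\R^n\setminus\{0\}$, with $|v|\le C|x|^2$.

By \eqref{WR}, $v-K_*|x|^2$ is locally concave. Hence $2K_*I-D^2v$ is a nonnegative matrix-valued measure. Let $a_0>0$ be the inner normal at some $M_0\in\partial\K$. Then $\tr(a_0D^2v)\ge\tr(a_0M_0)$ in the viscosity sense, and so in the sense of distributions. These two facts give $D^2v\in L^\infty(\R^n\setminus\{0\})$. By interpolation $|Dv|\le C|x|$. Thus $v\in C^{1,1}(\R^n)$, with bounded Hessian, and $D^2v\in\partial\K$ almost everywhere.

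By Lemma \ref{A4}, $F(D^2v)=0$ almost everywhere for a concave uniformly elliptic $F$. By Lemma \ref{A1}(b), this holds in the viscosity sense in $\R^n$. Lemma \ref{A3}(a), rescaled, gives $[D^2v]_{C^\alpha(B_\rho)}\le C\rho^{-\alpha}$ for every $\rho$. So $D^2v$ is constant. The bound $|v|\le C|x|^2$ excludes lower order terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $F_0$ be the function in Lemma \ref{A4}, so that $F_0(D^2u)=0$ in the viscosity sense.

(i) Take $R_j\to\infty$ and $v=\frac12x^TM_\infty x$ as in Lemma \ref{lem-bd}. For $\eta>0$ we have $M_\infty-2\eta I\notin\K$ and $M_\infty+2\eta I\in\inte\K$. Hence $u_{R_j}-v+\eta|x|^2$ has no local maximum and $u_{R_j}-v-\eta|x|^2$ has no local minimum. It follows that
\[
\sup_{B_1}|u_{R_j}-v|\le\sup_{\partial B_1}|u_{R_j}-v|\to0.
\]
Apply Lemma \ref{A2} to $u_{R_j}-v$ and the operator $F_0(M_\infty+\cdot)$. For large $j$, the functions $u_{R_j}$ are bounded in $C^{2,\alpha}(B_{1/2})$. That is,
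\[
[D^2u]_{C^\alpha(B_{R_j/2})}\le CR_j^{-\alpha}.
\]
So $D^2u$ is constant.

(ii) We claim that outside some ball $u$ is locally $C^{2,\alpha}$, with bounded Hessian. Otherwise there are $x_j\to\infty$ such that either $u$ is not $C^{2,\alpha}$ near $x_j$, or $|D^2u(x_j)|\ge j$. Apply Lemma \ref{lem-bd} with $R_j=|x_j|$, and then Lemma \ref{A2} in the balls $B_{1/2}(x_j/R_j)$. This gives a contradiction.

By the Schauder theory, $u$ is smooth outside that ball. By Lemma \ref{A4}, it solves a smooth concave uniformly elliptic equation there. Lemma \ref{A3}(b) now gives $Q$ and the decay estimates, and $D^2Q=\lim_{|x|\to\infty}D^2u\in\partial\K$.

Conversely, either conclusion gives $u=\frac12x^TMx+O(|x|)$ with $M\in\partial\K$. The inner normal at $M$ is positive definite, so $M$ is a $\mathcal C$-subsolution. By \eqref{unif}, so is $A=M-\eta I$ for small $\eta>0$. This $A$ satisfies \eqref{growth}.
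\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $u$ is smooth, take $A=D^2u(0)-\eta I$ as above. For the converse we may assume $\ell=0$. The proof of Lemma \ref{lem-it} at $x_0$ uses $u$ only in the annulus $|x_0|/4\le|x|\le2|x_0|$, and its constants do not depend on $|x_0|$. So Section 2 remains valid if ``good'' means that \eqref{good} holds for all sufficiently small $x\ne0$. Lemma \ref{lem-bd} then holds for $R_j\to0$, with the same proof. As in part (i) above, $u_{R_j}\in C^{2,\alpha}(B_{1/2})$ for large $j$. The Schauder theory gives smoothness.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $\Gamma$ be as in Theorem \ref{thm3} and put $\gamma=1/(4n)$. The next lemma is a real analogue of the fact, due to Diederich and Forn\ae ss \cite{DF}, that small powers of a suitable defining function give bounded plurisubharmonic exhaustions.

\begin{lemma}\label{lem-cone}
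Let $N\in\inte\Gamma$ and $|e|=1$. Suppose that the eigenvalues $\kappa_1,\dots,\kappa_{n-1}$ of the quadratic form $N$ restricted to $e^\perp$ are less than $1$. Put $\mu_i=\kappa_i/(1-\kappa_i)$. Then
\[
\diag(1-2\gamma,\mu_1,\dots,\mu_{n-1})\in\Gamma.
\]
\end{lemma}

\begin{proof}
The function $c/(1-c)$ is increasing and convex on $(-\infty,1)$, and it is at least $c$. For at most $n-1$ numbers $c_i<1$, padding with zeros and applying Jensen's inequality gives
\begin{equation}\label{jen}
\sum c_i\ge-1\quad\Longrightarrow\quad\sum\frac{c_i}{1-c_i}\ge-1+\frac1n.
\end{equation}

Let $\Gamma=\mathcal P_p$. Any $p$ of the $\kappa_i$ have a positive sum, hence so do any $p$ of the $\mu_i$. Since $p\le n-1$ and $\kappa_i<1$, any $p-1$ of the $\kappa_i$ have sum greater than $-1$. By \eqref{jen}, the sum of $1-2\gamma$ and any $p-1$ of the $\mu_i$ is positive.

Let $\Gamma=\overline{\Gamma_k}$. For $j\le k$, ellipticity gives $\sigma_{j-1}(\kappa)=e^TDS_j(N)e>0$. So $\kappa$ lies in the cone $\Gamma_{k-1}$ of $\R^{n-1}$. For $0\le\tau\le1$ put $\mu_i(\tau)=\kappa_i/(1-\tau\kappa_i)\ge\kappa_i$. Then $\mu(\tau)$ lies in the same cone. The polynomial $\Pi(\tau)=\prod_i(1-\tau\kappa_i)$ satisfies
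\[
\Pi^{(j)}(\tau)=(-1)^jj!\,\Pi(\tau)\,\sigma_j(\mu(\tau)).
\]
Hence $P=(-1)^k\Pi^{(k-2)}$ is positive on $[0,1]$ and $P'(0)<0$. By Rolle's theorem $P$ has only real roots. We can therefore write
\[
P(\tau)=P(0)\prod_{i=1}^{n-1}(1-\tau c_i),\qquad 1>c_1\ge\dots\ge c_{n-1},\qquad\sum c_i>0.
\]
Let $w_i=c_i/(1-c_i)$ and $S=\sum w_i>0$. Computing $P''(1)/P'(1)$ in two ways gives
\[
\frac{k\,\sigma_k(\mu)}{\sigma_{k-1}(\mu)}=\frac{2\sigma_2(w)}S=S-\frac{|w|^2}S.
\]
Since $w_i-c_i=w_i^2/(1+w_i)$, we have $S\ge|w|^2/(1+w_1)$. By \eqref{jen} applied to $c_2,\dots,c_{n-1}$, we have $S-w_1\ge-1+1/n$. So the last display is at least $-2+1/n$. As $k\ge2$,
\[
\sigma_k(1-2\gamma,\mu)=\Big(1-\frac1{2n}\Big)\sigma_{k-1}(\mu)+\sigma_k(\mu)\ge0.
\]
For $j<k$, $\sigma_j(1-2\gamma,\mu)>0$ because $\mu\in\Gamma_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define $\Phi$ by \eqref{Phi}. Choose $R_0$ such that $\overline\Omega\subset B_{R_0}$ and $\Phi\ge|x|^2$ for $|x|\ge R_0$.

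\emph{Step 1: extension of $\Phi$.} Consider the following property of a continuous function $f$:
\begin{equation}\label{PP}
\begin{gathered}
\mbox{if $\phi\in C^2$ and $f-\phi$ has a local minimum at $x$, then}\\
D^2\phi(x)+I-T\,e\otimes e\notin\Gamma\ \mbox{ for every unit vector }e.
\end{gathered}
\end{equation}
The function $\Phi$ has this property. Indeed, suppose that $G=D^2\phi(x)+I-Te\otimes e\in\Gamma$. Then $u$ is touched from below by a function with Hessian
\[
\theta D^2\phi(x)+A-2\theta I=(A-5\theta I+\theta Te\otimes e)+\theta G+2\theta I\in\inte\K,
\]
which is impossible. Constants also have property \eqref{PP}, since $T>n$ and matrices in $\Gamma$ have nonnegative trace. The property is preserved by taking minima and by adding smooth concave functions.

Choose $C_3>0$ and $c$ such that $\Phi-C_3|x|>c$ on $|x|=R_0$ and $\Phi-C_3|x|<c$ on $|x|=R_0+1$. Define
\[
\hat\Phi=\begin{cases}c,&|x|\le R_0,\\ \min\{c,\Phi-C_3|x|\},&R_0\le|x|\le R_0+1,\\ \Phi-C_3|x|,&|x|\ge R_0+1.\end{cases}
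\]
Then $\hat\Phi$ is continuous and has property \eqref{PP} in $\R^n$. After adding a constant to it, we have, for some $\Lambda>0$,
\begin{equation}\label{hat}
\hat\Phi\ge1+\tfrac12|x|^2\ \mbox{ in }\R^n,\qquad u\le\Lambda\hat\Phi\ \mbox{ for }|x|\ge R_0.
\end{equation}

\emph{Step 2: a two-point function.} Let $C_4=3^{2/\gamma}\gamma^{-2}T$. Let $|y_0|$ be large and put $H=C_4|y_0|^2$. It suffices to show that $u(y_0)\le6\Lambda H$. Suppose that this fails.

Put $\rho=\sqrt{6H}+3^{1/\gamma}|y_0|$. Near the annulus $R_0\le|y|\le\rho$, take a sup-convolution of $u$, mollify it, and add a small positive multiple of $|y|^2$. The cone $\Gamma$ is closed and convex, and it contains $\K$ and the nonnegative matrices. So we obtain a smooth function $v$ with $D^2v\in\inte\Gamma$ and $|v-u|\le\Lambda H$ on the annulus.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,4\Lambda H]$ and $\chi=3H$ on $[5\Lambda H,\infty)$. Let $\omega(d)=H(d/|y_0|)^\gamma$. By \eqref{hat}, the function
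\[
\hat\Phi(x)+\omega(|x-y|)-\chi(v(y)),\qquad x\in\R^n,\ R_0\le|y|\le\rho,
\]
attains its minimum at some $(x,y)$. Its value at $(0,y_0)$ is $\hat\Phi(0)-2H<0$. So, with $d=|x-y|$,
\[
\hat\Phi(x)<3H,\qquad d<3^{1/\gamma}|y_0|,\qquad v(y)>4\Lambda H.
\]
By \eqref{hat} it follows that $|y|<\rho$ and $\hat\Phi(y)>3H$. In particular $d>0$, and $|y|>R_0$ if $H$ is large. Put $e=(y-x)/d$ and $\beta=\omega'(d)/d$. Then
\begin{equation}\label{beta}
\gamma\beta=\gamma^2C_4(d/|y_0|)^{\gamma-2}\ge T.
\end{equation}

\emph{Step 3: the contradiction.} Minimality in $y$ gives $\chi'Dv(y)=\omega'(d)e$. So $\chi'>0$ at $v(y)$, and $Dv(y)$ is parallel to $e$. On $e^\perp$, the form $D^2(\chi\circ v)(y)$ therefore coincides with $\beta N$, where $N=\beta^{-1}\chi'D^2v(y)\in\inte\Gamma$. Take an orthonormal basis which starts with $e$ and diagonalizes $N$ on $e^\perp$, with eigenvalues $\kappa_i$. In this basis the Hessian of $\omega(|\cdot|)$ at $y-x$ is $\beta\diag(\gamma-1,1,\dots,1)$. Minimality in $y$ thus gives $\kappa_i\le1$.

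Choose $\tau\in(0,1)$ with $\beta(1-\tau)\max_i|\kappa_i|\le1$. Let $J=\diag(0,J_1,\dots,J_{n-1})$, where $J_i=(1-\tau\kappa_i)^{-1}$, and set
\[
\phi(x+\xi)=\chi\big(v(y+J\xi)\big)-\omega\big(|y+J\xi-x-\xi|\big).
\]
Then $\hat\Phi-\phi$ has a local minimum at $x$. The matrix $\beta^{-1}D^2\phi(x)$ is diagonal. Its first entry is $1-\gamma$, and the others are
\[
\kappa_iJ_i^2-(J_i-1)^2=\frac{\tau\kappa_i}{1-\tau\kappa_i}+\frac{(1-\tau)\kappa_i}{(1-\tau\kappa_i)^2}\ge\frac{\tau\kappa_i}{1-\tau\kappa_i}-\frac1\beta.
\]
Lemma \ref{lem-cone}, applied to $\tau N$, gives $D^2\phi(x)+I-\gamma\beta\,e\otimes e\in\Gamma$. In view of \eqref{beta}, this contradicts \eqref{PP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $(S_k/S_l)^{1/(k-l)}$ is concave and homogeneous of degree one on $\Gamma_k$. It has positive definite gradient and tends to zero at $\partial\Gamma_k$, see \cite{T}. So Theorem \ref{thm3} applies with $\Gamma=\overline{\Gamma_k}$. For $\tau>0$,
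\[
\lim_{t\to\infty}\frac{S_k}{S_l}(\tau I+t\,e\otimes e)=\frac{kC_n^k}{lC_n^l}\,\tau^{k-l},
\]
where the limit is $+\infty$ if $l=0$. Hence $\tau I$ is a $\mathcal C$-subsolution when $\tau$ exceeds the constant in \eqref{thr}. For \eqref{pma}, use the geometric mean of the factors and $\Gamma=\mathcal P_p$. The corresponding limit is then $+\infty$ for all $\tau>0$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

\begin{proof}[Proof of {\rm(i)}]
We use a product, as Mooney and Savin \cite{MS} did for $u_{11}u_{22}=1$. Let $f$ be the radial solution of $\Delta f=1/f$ in $\R^m$ with $f(0)=1$, so that
\[
f'(r)=r^{1-m}\int_0^r\frac{\rho^{m-1}}{f(\rho)}\,d\rho.
\]
Since $f$ increases, $f'\ge r/(mf)$, and hence $f^2\ge1+r^2/m$. Inserting this in the integral gives $f'\le\sqrt m/(m-1)$. So $f$ is entire and grows exactly linearly. The function $u=f(|x|)f(|y|)$ solves \eqref{prod} and satisfies the stated bounds. It is not quadratic, because $u(x,0)=f(|x|)$.
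\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Write $x=(x_1,x')$. Let $\varphi>0$ be the first Dirichlet eigenfunction of the unit ball in $\R^{m-1}$, with eigenvalue $\nu^2$, and extend it by zero. Then $E(x)=\exp(\nu x_1)\varphi(x')$ is continuous, nonnegative and subharmonic. It is harmonic off $\{|x'|=1\}$.

Choose $\eta\in C_c^\infty(\R^{m-1})$ with $\eta\ge0$ and $\eta=1$ for $|x'|\le1$. Let $\psi$ and $g$ be the Newtonian potentials in $\R^m$ of $\eta(x')$ and $\eta(x')\log(2+x_1^2)$. Since $m\ge4$, both are finite, smooth, positive and superharmonic. The function $\psi$ depends only on $x'$ and tends to $0$ as $|x'|\to\infty$. The function $g$ tends to $\infty$ as $|x_1|\to\infty$ with $x'$ bounded. Fix $C$ with $C\psi\ge1$ for $|x'|\le1$, and set
\[
\underline u=\frac{|z|^2}{2m}+E(x)E(y),\qquad\overline u=\underline u+C\psi(x)\psi(y).
\]

Since $\Delta_x\underline u\ge1$ and $\Delta_y\underline u\ge1$, the function $\underline u$ is a subsolution. We check that $\overline u$ is a supersolution. Suppose that $|x'|=1$ and $|y'|\le1$. Then $E(x)=0$, so $\overline u(x,\cdot)$ is smooth and $\Delta_y\overline u=1-C\psi(x)\le0$ at this point. No test function from below can then have its Hessian in $\K$. The same holds with $x$ and $y$ exchanged. Near all other points $\overline u$ is smooth, with $\Delta_x\overline u\le1$ and $\Delta_y\overline u\le1$.

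Lemma \ref{A1}(d) gives a subsolution $u$, with $\underline u\le u\le\overline u$, whose lower semicontinuous envelope $u_*$ is a supersolution. Let $G=1+g(x)+g(y)$ and $\ve>0$. Since $\Delta_xG\le0$ and $\Delta_yG\le0$, the function $u_*+\ve G$ is a supersolution. Outside a compact set we have $u-u_*\le C\psi(x)\psi(y)\le\ve G$. By Lemma \ref{A1}(c), $u\le u_*+\ve G$ everywhere. Letting $\ve\to0$ shows that $u$ is continuous, and so it is a solution. The remaining assertions follow from $u\ge\underline u$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Here $\K=\{M>0:\tr M^{-4}\le m\}$. Put
\[
\underline u=\tfrac12\big(|x|^{4/3}+|y|^{4/3}\big)^{3/2},\qquad\overline u=\tfrac12(|x|+|y|)^2.
\]
Then $|z|^2/2\le\underline u\le\overline u\le|z|^2$, and $\overline u=|z|^2/2$ on the planes $\{x=0\}$ and $\{y=0\}$. A matrix whose restriction to an $m$-plane is at most $I$ has $m$ eigenvalues at most $1$, so it does not lie in $\K$. Therefore no quadratic solution lies between $\underline u$ and $\overline u$. For the same reason, $\overline u$ is a supersolution at the points of the two planes. It is a supersolution elsewhere because its Hessian has a zero eigenvalue there.

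We show that $\underline u$ is a subsolution. Off the two planes, $(D^2\underline u)^{-1}$ is a Hessian of the Legendre transform $w=\frac12(|\xi|^4+|\eta|^4)^{1/2}$. Put $r=|\xi|$ and $s=|\eta|$. By homogeneity we may assume $r^4+s^4=1$. The eigenvalues of $D^2w$ are then $r^2$ and $s^2$, each $m-1$ times, together with those of
\[
J=\begin{pmatrix}3r^2-2r^6&-2r^3s^3\\-2r^3s^3&3s^2-2s^6\end{pmatrix}.
\]
We have $\tr J^4=1+O(r^4)$ as $r\to0$, and likewise as $s\to0$. So $\tr J^4\le1+Cr^4s^4$ with an absolute constant $C$. If $2(m-1)\ge C$, then
\[
\tr(D^2w)^4=(m-1)(1-2r^4s^4)+\tr J^4\le m.
\]
Thus $D^2\underline u\in\K$ off the planes. At nonzero points of the planes, $\underline u$ has no test function from above, because of the exponent $4/3$. If $\phi$ touches $\underline u$ from above at $0$, then $Q=\frac12z^TD^2\phi(0)z\ge\underline u$ by homogeneity. Some multiple $\tau Q$, $0<\tau\le1$, touches $\underline u$ at a nonzero point. Hence $\tau D^2Q\in\K$, and so $D^2\phi(0)\in\K$.

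Now apply Lemma \ref{A1}(d). The resulting function is a finite subsolution, hence convex and continuous. It is the required solution.
\end{proof}

\section{Appendix}

\begin{lemma}\label{A4}
The function $F_0(M)=\max\{t:M-tI\in\K\}$ is smooth and concave on $S(n)$. It satisfies $DF_0>0$, $\{F_0\ge0\}=\K$ and $\{F_0=0\}=\partial\K$. For each $r>0$ there is a smooth concave uniformly elliptic $F$ on $S(n)$ with $F=F_0$ on $\{|M|\le r\}$.
\end{lemma}

\begin{proof}
Each line parallel to $I$ meets $\partial\K$ once, and transversally. So the statements about $F_0$ follow from the convexity of $\K$ and the implicit function theorem.

Let $F_1$ be the infimum of the tangent planes of $F_0$ at the points of $\{|M|\le4r\}$. It is concave and uniformly elliptic, and it equals $F_0$ on that ball. Let $F_2$ be a mollification of $F_1$ plus $\eta\big(\sqrt{1+4r^2}-\sqrt{1+|M|^2}\big)$. Choose first $\eta>0$ and then the mollification radius small. Then $F_2$ is smooth, concave and uniformly elliptic. Moreover, for some $\delta>0$, we have $F_2\ge F_1+\delta$ for $|M|\le r$ and $F_2\le F_1-\delta$ for $|M|\ge3r$. Take a smooth convex function $\varsigma$ with $\varsigma(t)=|t|$ for $|t|\ge\delta$, and put $F=\frac12\big(F_1+F_2-\varsigma(F_1-F_2)\big)$.
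\end{proof}

\begin{lemma}\label{A1}
{\rm(a)} The sup- and inf-convolutions $u^+$, $u^-$ of a solution $u$ converge locally uniformly to $u$. On a given compact subset, for a small parameter, $u^+$ is a semiconvex subsolution and $u^-$ is a semiconcave supersolution. They have second order Taylor expansions almost everywhere. Wherever they do, $D^2u^+\in\K$ and $D^2u^-\notin\inte\K$.

{\rm(b)} Let $\Psi$ be semiconvex near a local maximum point $\bar z$. Outside any given null set there are points $z_j\to\bar z$ at which $\Psi$ has a second order Taylor expansion, with $D\Psi(z_j)\to0$ and $D^2\Psi(z_j)\le j^{-1}I$.

{\rm(c)} If a subsolution lies below a supersolution on the boundary of a ball, then it does so in the ball.

{\rm(d)} Let $\underline u\le\overline u$ be a continuous subsolution and a continuous supersolution in $\R^n$. The supremum $u$ of all subsolutions between them is a subsolution, and its lower semicontinuous envelope is a supersolution.
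\end{lemma}

\begin{proof}
See \cite[Sections 4 and 5.C, and the Appendix]{CIL}, applied to $F_0(D^2u)=0$. For (c), note that $F_0(M+tI)=F_0(M)+t$, so every subsolution is a limit of strict subsolutions.
\end{proof}

\begin{lemma}\label{A2}
Let $F$ be smooth on $S(n)$, with $DF>0$ and $F(0)=0$, and let $0<\alpha<1$. There is $\delta>0$ such that every viscosity solution of $F(D^2w)=0$ in $B_1$ with $|w|\le\delta$ satisfies $\|w\|_{C^{2,\alpha}(B_{1/2})}\le1$.
\end{lemma}

\begin{proof}
See Savin \cite[Theorem 1.1]{S}.
\end{proof}

\begin{lemma}\label{A3}
Let $F$ be smooth, concave and uniformly elliptic on $S(n)$.

{\rm(a)} There are $\alpha\in(0,1)$ and $C$ such that every viscosity solution of $F(D^2v)=0$ in $B_2$ satisfies $\|v\|_{C^{2,\alpha}(B_1)}\le C(\sup_{B_2}|v|+|F(0)|)$.

{\rm(b)} Let $n\ge3$, and let $u$ be a smooth solution of $F(D^2u)=0$ outside a ball, with bounded Hessian. Then there is a quadratic polynomial $Q$ such that $|D^j(u-Q)|=O(|x|^{2-n-j})$ as $|x|\to\infty$, for all $j\ge0$.
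\end{lemma}

\begin{proof}
Part (a) is the Evans-Krylov theorem, see \cite[Theorem 6.6]{CC}. Part (b) is \cite[Theorem 2.1]{LLY}.
\end{proof}

\end{document}
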